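# Near-optimal low-rank posterior approximation in nonlinear inverse problems with arbitrary priors

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider Bayesian inverse problems with Gaussian noise, an arbitrary prior and an arbitrary nonlinear forward model, subject only to a fourth moment condition. The posterior is approximated using a few linear functionals of the data, and the loss is the data-averaged Kullback–Leibler divergence. For linear Gaussian problems, the optimal functionals solve an eigenvalue problem. For the general problem we construct a concave relaxation and a rounding procedure. Together they produce $O(r+\log(1/\varepsilon))$ functionals whose expected loss exceeds the optimal loss for $r$ functionals by at most $\varepsilon$. The implied constant is universal. The functionals are computed by a stochastic gradient method whose number of steps is independent of the parameter and data dimensions. We show that no polynomial-time method can make the number of functionals independent of $\varepsilon$ unless $\mathrm{NP}\subset\mathrm{BPP}$. For linear forward models we obtain a near-optimal projected inverse problem for every prior.

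**Keywords:** nonlinear Bayesian inverse problems, non-Gaussian priors, low-rank approximation, optimal experimental design, concave relaxation

**MSC codes:** Primary: 62F15, 62K05; Secondary: 62B10, 90C25, 68W25

## 1 Introduction

A Bayesian inverse problem asks for the conditional distribution of an unknown $X$ given data
$$
Y=G(X)+\zeta,\qquad \zeta\sim\mathcal N(0,\mathcal C_{\rm obs}),\tag{1.1}
$$
with values in $\mathbb R^n$. If many data sets have to be processed, one would like to fix in advance a linear map $A$ of small rank $r$ and base the inference on $AY$. The best choice of $A$ is also the most informative experiment consisting of $r$ linear functionals of the data.

For a linear forward model and a Gaussian prior, this question is settled. Spantini et al. [22] found the optimal low-rank approximations of the posterior mean and covariance. Giraldi et al. [8] showed that an eigenvalue problem also yields the most informative projection of the data. Carere and Lie [3] treated Hilbert parameter spaces and identified an optimal approximation with the posterior of a projected inverse problem. See [16] for a recent continuation and [11] for the connection with experimental design.

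Much less is known once linearity or Gaussianity is given up. Gradient-based methods minimise an upper bound on the loss, derived from a functional inequality. This was done for the parameter in [23, 15] and for the data in [1, 7]; see also [2]. The work closest to ours is that of Baptista, Marzouk and Zahm [1]. It uses the same loss and bounds it by a spectral tail, provided that the joint law of $(X,Y)$ satisfies a subspace logarithmic Sobolev inequality. Such an upper bound does not compare the chosen subspace with the best one.

In signal processing, the information gain has been optimised directly over $A$ [6, 5], without a global guarantee for general priors. Greedy selection has a guarantee when the observations come from a finite list [14]. If all linear functionals are allowed, however, each greedy step is itself a nonconvex problem. Jalal et al. [12] proved a form of instance optimality for isotropic Gaussian measurements, which concerns the recovery error and allows a logarithmic factor in the signal-to-noise ratio. In the normalisation (1.1), an isotropic random subspace of dimension $k$ receives on average only a fraction $k/n$ of the signal energy.

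In this work we compete with the best rank-$r$ approximation for every prior and every forward model. To our knowledge, no earlier method has such a guarantee.

### 1.1 Challenges beyond the linear Gaussian case

The first difficulty is that second moments no longer determine the loss. The leading eigenspaces of the signal covariance, or of the diagnostic matrix of [1], can be worse than a single well-chosen direction by an arbitrarily large factor (Example 7.1).

The second difficulty is the rank constraint. The information gain is a concave function of the precision of the observation, so it is natural to replace projectors by their convex hull. But a point of the hull can observe very many directions weakly, and so collect far more information than any projector of comparable rank (Example 7.2). For a non-Gaussian prior this may happen on some parts of the prior and not on others. A useful relaxation must therefore enforce the rank constraint locally in the signal.

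### 1.2 Contributions

The first contribution is a concave relaxation with such a local constraint. It agrees with the information gain on all projectors of rank at most $r$ (Proposition 4.2), and every feasible point can be rounded to a subspace with almost no loss (Theorem 4.3).

The second contribution is the main result, Theorem 5.1. Let $\mathcal E(V)$ be the loss incurred by projecting the data onto $V$, and let $\mathcal E_r^{\rm opt}$ be the optimal loss in rank $r$. An explicit randomised iteration returns a subspace with
$$
\dim V\le 2600\,r+40\log(1/\varepsilon),\qquad \mathbb E\,\mathcal E(V)\le \mathcal E_r^{\rm opt}+\varepsilon .
$$
No factor multiplies the optimal loss. The dimension bound does not involve $n$, the signal-to-noise ratio or any property of the prior. We assume neither derivatives of $G$ nor a density or functional inequality for the prior. The numerical constants have not been optimised.

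The third contribution is a converse, Theorem 6.1. Already for $r=1$, a polynomial-time method cannot make $\dim V$ independent of $\varepsilon$ unless $\mathrm{NP}\subset\mathrm{BPP}$.

Several tools are borrowed:

- the concavity of the information gain [17, 18, 20];
- bounds on mutual information by pairwise distances [10, 13];
- Gaussian rounding of semidefinite programs, as in [21];
- online gradient ascent [24];
- the idea of letting a rounding procedure supply the next constraint, as in [4].

The relaxation and the analysis of its rounding appear to be new.

### 1.3 Outline

Section 2 formulates the approximation problem, and Section 3 collects properties of the information gain. Section 4 introduces the relaxation and its rounding. The main theorem is in Section 5 and its converse in Section 6. Section 7 contains two examples, and Section 8 concludes. Known results are listed in Appendix A, and all proofs are in Appendix B.

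### 1.4 Notation

We write $\mathbb S_+$ for the positive semidefinite $n\times n$ matrices, ordered by $\preceq$. We put $\langle A,B\rangle=\operatorname{tr}(AB)$ for symmetric matrices and $\|z\|_\Sigma^2=\langle\Sigma z,z\rangle$. The Euclidean and operator norms are $\|\cdot\|$, and the Hilbert–Schmidt norm is $\|\cdot\|_{\rm HS}$. The orthogonal projector onto $V$ is $P_V$. Mutual information and discrete entropy are denoted by $\mathsf I$ and $\mathsf H$. Logarithms are natural unless a base is shown.

## 2 Low-rank posterior approximations

Let $\mu_{\rm pr}$ be any probability measure on a separable Hilbert space $\mathcal H$, and let $G:\mathcal H\to\mathbb R^n$ be measurable. In (1.1), $X\sim\mu_{\rm pr}$ is independent of $\zeta$, and $\mathcal C_{\rm obs}$ is invertible. Multiplying the data by $\mathcal C_{\rm obs}^{-1/2}$ preserves ranks, so we take $\mathcal C_{\rm obs}=I$.

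**Assumption 2.1.** The signal $S:=G(X)$ has a finite fourth moment.

We denote the law of $S$ by $\nu$. The symbol $\mathbb E'$ means integration over an independent copy $S'\sim\nu$, with all other variables held fixed.

For a subspace $V\subset\mathbb R^n$, the conditional law of $X$ given $P_VY=P_Vy$ is
$$
\mu_V(y)(\mathrm dx)\propto\exp\bigl(-\tfrac12\|P_V(y-G(x))\|^2\bigr)\,\mu_{\rm pr}(\mathrm dx).\tag{2.1}
$$
The choice $V=\mathbb R^n$ gives the exact posterior $\mu_{\rm pos}(y)$. The densities in (2.1) are positive, so $\mu_V(y)$ is equivalent to $\mu_{\rm pos}(y)$ for every $y$. The loss of $V$ is
$$
\mathcal E(V):=\mathbb E\,D_{\rm KL}\bigl(\mu_{\rm pos}(Y)\,\Vert\,\mu_V(Y)\bigr).
$$

For $\Sigma\in\mathbb S_+$, which we call a *design*, define
$$
Y_\Sigma:=\Sigma^{1/2}S+\zeta,\qquad \mathcal I(\Sigma):=\mathsf I(S;Y_\Sigma).
$$
Let $A$ be a matrix with row space $V$, and let $\widetilde\mu$ be any Markov kernel. The chain rules for relative entropy and mutual information give, cf. [1, Sections 2 and 3],
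$$
\mathbb E\,D_{\rm KL}\bigl(\mu_{\rm pos}(Y)\Vert\widetilde\mu(AY)\bigr)=\mathcal E(V)+\mathbb E\,D_{\rm KL}\bigl(\mu_V(Y)\Vert\widetilde\mu(AY)\bigr),\tag{2.2}
$$
$$
\mathcal E(V)=\mathcal I(I)-\mathcal I(P_V).\tag{2.3}
$$
Thus $\mu_V$ is the best approximation that uses only $AY$, and it remains to choose $V$.

**Problem 2.2.** For $r\in\mathbb N$, find a subspace attaining
$$
\mathcal E_r^{\rm opt}:=\inf_{\dim U\le r}\mathcal E(U),\qquad\text{equivalently}\qquad \mathcal I_r^{\rm opt}:=\sup_{\dim U\le r}\mathcal I(P_U).
$$

By (2.2), $\mathcal E_r^{\rm opt}$ bounds from below the loss of every approximation that depends on the data through a linear map of rank at most $r$. This includes the structure-ignoring approximations of [3]. If $S$ is Gaussian, the leading eigenvectors of $\operatorname{Cov}(S)$ solve Problem 2.2 [8].

## 3 The information gain of Gaussian observations

Let $M(\Sigma):=\mathbb E\operatorname{Cov}(S\mid Y_\Sigma)$. The following facts are essentially known. We shall also apply them to conditional laws of $S$.

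**Lemma 3.1.** *Let $S$ be any random vector with a finite fourth moment.*

1. *For all $\Sigma,\Sigma'\in\mathbb S_+$,*
$$\mathcal I(\Sigma')\le\mathcal I(\Sigma)+\tfrac12\langle\Sigma'-\Sigma,M(\Sigma)\rangle.$$
*In particular, $\mathcal I$ is concave and nondecreasing.*
2. *If $\dim U\le r$ and $0<t\le1$, then*
$$\mathcal I(P_U)\le\mathcal I(tP_U)+\tfrac r2\log(1/t).$$
3. *For every orthogonal projector $P$,*
$$\mathcal I(P)\ge-\mathbb E\log\mathbb E'\exp\bigl(-\tfrac18\|P(S-S')\|^2\bigr).$$

Item 2 is the property of low rank that we shall keep in the relaxation. It holds for all laws of $S$ simultaneously.

## 4 A concave relaxation and its rounding

Fix $r\in\mathbb N$. The convex hull of the orthogonal projectors of rank at most $r$ is
$$
\mathscr F_r:=\{\Sigma:\ 0\preceq\Sigma\preceq I,\ \operatorname{tr}\Sigma\le r\}.
$$

**Definition 4.1.** An *attenuation* is a measurable function $\tau:\mathbb R^n\to(0,1]$ with countable range such that $\mathsf H(\tau(S))$ and $\mathbb E\log(1/\tau(S))$ are finite. We write $\tau$ for $\tau(S)$, put $Y_{\tau\Sigma}:=(\tau\Sigma)^{1/2}S+\zeta$, and define
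$$
F_\tau(\Sigma):=\mathsf I(S;\tau,Y_{\tau\Sigma})+\frac r2\,\mathbb E\log\frac1\tau,\qquad F(\Sigma):=\inf_\tau F_\tau(\Sigma).
$$

One may think of an adversary who sees the signal and can weaken the observation. The adversary must disclose the factor $\tau$, and must pay the largest amount that an $r$-dimensional observation could lose. Against a projector of rank $r$, this never pays off.

**Proposition 4.2.** *Let $\tau$ be an attenuation and $\Sigma\in\mathbb S_+$. Let $\widetilde S$ be a conditionally independent copy of $S$ given $(\tau,Y_{\tau\Sigma})$.*

1. *The function $F_\tau$ is nondecreasing, and for all $\Sigma'\in\mathbb S_+$,*
$$
F_\tau(\Sigma')\le F_\tau(\Sigma)+\Bigl\langle\Sigma'-\Sigma,\ \tfrac14\mathbb E\bigl[\tau\,(S-\widetilde S)\otimes(S-\widetilde S)\bigr]\Bigr\rangle .
$$
*Hence $F_\tau$ and $F$ are concave.*
2. *If $\dim U\le r$, then $F_\tau(P_U)\ge F(P_U)=\mathcal I(P_U)$.*

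We next associate with each design a subspace and an attenuation. Fix $\varepsilon\in(0,1]$ and set
$$
\delta:=\tfrac1{88},\qquad a:=\log\tfrac{18}{\varepsilon},\qquad K:=90r+a,\qquad k:=\lceil 2350r+38a\rceil .\tag{4.1}
$$
For $\Sigma\in\mathscr F_r$, let $V_0$ be the span of the eigenvectors with eigenvalue greater than $\delta$. Put
$$
P_0:=P_{V_0},\qquad \Sigma_1:=\Sigma(I-P_0),\qquad \overline\Sigma:=P_0+\Sigma_1 .
$$
Then $\Sigma\preceq\overline\Sigma\preceq I$.

*The subspace.* Let $W$ be a $k\times n$ matrix with independent $\mathcal N(0,\Sigma_1)$ rows, redrawn until $\|W\|^2\le4k\delta$. Define
$$
V_\Sigma:=V_0\oplus\operatorname{ran}W^*.\tag{4.2}
$$

*The attenuation.* For $s\in\mathbb R^n$, $t\ge0$ and $j=0,1,\dots$, let
$$
b_t(s):=-\log\mathbb E'\exp\bigl(-\tfrac t2\|s-S'\|^2_{\overline\Sigma}\bigr),\qquad \beta_j(s):=b_{2^{-j-1}}(s).
$$
Let $J(s)$ be the smallest minimiser of $j\mapsto\beta_j(s)+Kj$, and define
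$$
\tau_\Sigma(s):=\begin{cases}1,&J(s)=0,\\ 2^{-J(s)-1},&J(s)\ge1.\end{cases}\tag{4.3}
$$

The quantity $e^{-b_t(s)}$ is a smoothed version of the mass that $\nu$ gives to a ball of radius $t^{-1/2}$ around $s$. The increments $\beta_j-\beta_{j+1}$ therefore measure the local dimension of the prior as seen by the design. Where this dimension is at most of order $K$, the $k$ random functionals can replace $\Sigma_1$. Where it is larger, the rule (4.3) passes to a coarser scale.

**Theorem 4.3.** *Let $d:=2600\,r+40\log(1/\varepsilon)$. For every $\Sigma\in\mathscr F_r$, the function $\tau_\Sigma$ is an attenuation, $\dim V_\Sigma\le d$, and*
$$
\mathbb E\,\mathcal I(P_{V_\Sigma})\ \ge\ F_{\tau_\Sigma}(\Sigma)-\varepsilon/2 ,
$$
*where the expectation is over $W$.*

Combining this with Proposition 4.2 places the value of a concave maximisation problem between two values of Problem 2.2.

**Corollary 4.4.** *For every prior and forward model satisfying Assumption 2.1,*
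$$
\mathcal I_r^{\rm opt}\ \le\ \sup_{\Sigma\in\mathscr F_r}F(\Sigma)\ \le\ \mathcal I^{\rm opt}_{\lfloor d\rfloor}+\varepsilon/2 .
$$

## 5 Near-optimal approximation of the posterior

We never need to evaluate the infimum that defines $F$. It suffices to play the explicit attenuation (4.3) against the current design.

Let $m_4>0$ be an upper bound for $\mathbb E\|S-\mathbb ES\|^4$, and put
$$
T:=\lceil4rm_4/\varepsilon^2\rceil,\qquad \gamma:=\sqrt{r/(m_4T)} .
$$
Let $\Pi$ be the Hilbert–Schmidt projection onto $\mathscr F_r$. On $\mathbb S_+$ it keeps the eigenvectors and replaces each eigenvalue $x$ by $\min\{1,(x-\vartheta)_+\}$. Here $\vartheta\ge0$ is the smallest shift for which the resulting trace is at most $r$.

**Algorithm.** Start from $\Sigma^{(1)}=0$. For $\ell=1,\dots,T$, write $\Sigma=\Sigma^{(\ell)}$ and $\tau=\tau_\Sigma$, and perform the following steps.

1. Draw $S\sim\nu$ and simulate $Y_{\tau\Sigma}$.
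2. Draw $\widetilde S$ from the conditional law of the signal given $(\tau,Y_{\tau\Sigma})$.
3. Set $\Sigma^{(\ell+1)}:=\Pi\bigl(\Sigma+\tfrac\gamma4\,\tau(S)\,(S-\widetilde S)\otimes(S-\widetilde S)\bigr)$.

Finally, choose $\ell$ uniformly from $\{1,\dots,T\}$ and return the subspace $V:=V_{\Sigma^{(\ell)}}$ of (4.2).

**Theorem 5.1.** *Let Assumption 2.1 hold, let $r\in\mathbb N$ and let $\varepsilon\in(0,1]$. The subspace returned by the algorithm satisfies*
$$
\dim V\le2600\,r+40\log(1/\varepsilon),\qquad \mathbb E\,\mathcal E(V)\le\mathcal E_r^{\rm opt}+\varepsilon .
$$
*Equivalently, $\mathbb E\,\mathsf I(X;P_VY)\ge\mathcal I_r^{\rm opt}-\varepsilon$. The expectations are over the randomness of the algorithm.*

The algorithm runs before any data are observed. Besides prior draws, it needs two standard operations on measures of the form $\exp(-\frac12\|y-\Sigma^{1/2}s\|^2)\,\nu(\mathrm ds)$. An *evidence evaluation* returns the total mass of such a measure, and a *posterior draw* samples from its normalisation.

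**Proposition 5.2.** *Suppose that $\|S\|\le R$, and let $j_R:=\lceil\log_2(2+2R^2)\rceil$. Each iteration needs one prior draw, and on average at most $j_R+1$ posterior draws and $(j_R+2)^2$ evidence evaluations. If $\nu$ has finitely many atoms and no other mass, the expected cost in real arithmetic is polynomial in their number, $n$, $r$, $R$ and $1/\varepsilon$.*

In particular, the number of these operations is independent of $n$ and $\dim\mathcal H$.

The next result extends the interpretation by a projected forward model in [3, Section 7] to arbitrary priors. Its competitors include all projected models $GP_r$ with $\operatorname{rank}P_r\le r$.

**Corollary 5.3.** *The measure $\mu_V$ is the exact posterior for the forward model $P_VG$. Let $\widetilde G$ be any surrogate model, linear or not, with values in an $r$-dimensional subspace of $\mathbb R^n$, and let $\widetilde\mu$ be its posterior. Then*
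$$
\mathbb E\,\mathcal E(V)\le\mathbb E\,D_{\rm KL}\bigl(\mu_{\rm pos}(Y)\Vert\widetilde\mu(Y)\bigr)+\varepsilon .
$$
*If $G$ is bounded and linear, then $P_VG=GP$, where $P:=G^\dagger P_VG$ is a bounded projector on $\mathcal H$ of rank $\dim V$ and $G^\dagger$ is the Moore–Penrose inverse.*

## 6 Necessity of the additional directions

Consider problems in which $G$ is the identity and the prior is uniform on a finite subset of $\mathbb Z^n$. Call a randomised algorithm *efficient* if its running time is polynomial in $n$, the number of points, their largest norm and $1/\varepsilon$.

**Theorem 6.1.** *Let $C\ge1$. Suppose that an efficient algorithm returns, for all such problems, a rational basis of a subspace $V$ with*
$$
\dim V\le\kappa(\varepsilon),\qquad \mathbb E\,\mathcal E(V)\le C\,\mathcal E_1^{\rm opt}+\varepsilon .
$$

1. *If $\kappa$ is bounded, then $\mathrm{NP}\subset\mathrm{BPP}$.*
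2. *If $\kappa(\varepsilon)=o\bigl(\log(1/\varepsilon)/\log\log(1/\varepsilon)\bigr)$ as $\varepsilon\to0$, then 3-colourable graphs on $N$ vertices can be coloured with $N^{o(1)}$ colours in randomised polynomial time.*

Item 1 shows that the constant-rank guarantee of the linear Gaussian theory has no efficient general counterpart, even up to a factor in the loss. As far as we know, all existing polynomial-time algorithms for the task in item 2 use a fixed positive power of $N$ colours. Improving the logarithm in Theorem 5.1 by more than a $\log\log$ factor would therefore be a major advance in graph colouring. Reductions from colouring to rank minimisation go back at least to [19].

## 7 Examples

**Example 7.1 (Spectral methods).** Fix $m\in\mathbb N$. Let $X=(X_0,\dots,X_m)$ be standard Gaussian and let
$$
G(x)=(x_0,g(x_1),\dots,g(x_m)),\qquad g(x)=c\,(x-u)_+ .
$$
Here $u>0$, and $c$ is chosen so that $\operatorname{Var}g(X_1)=2$. By the Gaussian Poincaré inequality, $\mathbb E\,g'(X_1)^2\ge2$. Hence $\operatorname{Cov}(S)$ and the diagnostic matrix $\mathbb E[\nabla G\,\nabla G^*]$ of [1] are both diagonal, with their smallest entry in coordinate $0$. Their leading $m$-dimensional eigenspace discards $Y_0$ and has loss $\frac12\log2$.

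Now let $p=\mathbb P(X_1>u)<\frac12$. The Cauchy–Schwarz inequality gives $\mathbb E\,g(X_1)^2\le2/(1-p)\le4$. Conditioning on the event $\{X_1>u\}$ yields
$$
\mathsf I(X_1;Y_1)\le h(p)+\tfrac p2\log(1+4/p),
$$
where $h$ is the binary entropy. Keeping only $Y_0$ loses $m\,\mathsf I(X_1;Y_1)$, so $\mathcal E_1^{\rm opt}\to0$ as $u\to\infty$. Neither spectral method satisfies Theorem 5.1 with any universal dimension bound.

**Example 7.2 (The role of the attenuation).** Let $S\sim\mathcal N(0,\sigma^2I)$ with $\sigma\ge1$. Then
$$
\mathcal I\bigl(\tfrac rnI\bigr)=\tfrac n2\log(1+r\sigma^2/n)\longrightarrow \tfrac r2\sigma^2\qquad(n\to\infty),
$$
whereas $\mathcal I_m^{\rm opt}=\frac m2\log(1+\sigma^2)$ for $m\le n$. So Corollary 4.4 is false with $\mathcal I$ in place of $F$. In contrast, the constant attenuation $\tau=\sigma^{-2}$ shows that $F\le\frac r2(1+\log\sigma^2)$ on $\mathscr F_r$.

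## 8 Conclusion

The optimality theory for low-rank data compression extends from linear Gaussian problems to all priors and forward models satisfying a moment condition. The eigenvalue problem is replaced by a concave maximisation problem, and the rank $r$ by $O(r+\log(1/\varepsilon))$. Under a standard complexity assumption, some dependence on $\varepsilon$ is unavoidable.

The result has limitations. The constant in front of $r$ is large, and we do not know its best value. The algorithm needs posterior draws and evidence evaluations in its offline stage, and these can be expensive. The proof relies on Gaussian noise and on the averaged forward Kullback–Leibler divergence.

## Appendix A. Auxiliary results

**Lemma A.1** ([17, 18, 20]). *Let $S$ have a finite fourth moment. On the positive definite matrices, $\mathcal I$ is concave and differentiable, with gradient $\frac12M(\Sigma)$.*

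Concavity follows from the formula $-\frac12\mathbb E\operatorname{tr}(BCBC)$ for the second derivative in a symmetric direction $B$, where $C=\operatorname{Cov}(S\mid Y_\Sigma)$.

**Lemma A.2** ([9, Propositions 10.1 and 10.3]). *If $W$ has $k$ independent $\mathcal N(0,\Sigma_1)$ rows, then for $u>0$,*
$$
\mathbb P\Bigl(\|W\|>\sqrt{k\|\Sigma_1\|}+\sqrt{\operatorname{tr}\Sigma_1}+u\sqrt{\|\Sigma_1\|}\Bigr)\le e^{-u^2/2}.
$$

**Lemma A.3.** *The following standard inequalities hold.*

1. *(Chernoff.) $\mathbb P(\chi_k^2\le uk)\le(eu)^{k/2}$ for $0<u\le1$.*
2. *(Gibbs.) If $J$ takes values in $\{0,1,\dots\}$ and $a>0$, then $\mathsf H(J)\le a\,\mathbb EJ-\log(1-e^{-a})$.*
3. *For random variables $S,Z$ and any probability measure $Q$, $\mathsf I(S;Z)\le\mathbb E\,D_{\rm KL}(\operatorname{Law}(Z\mid S)\Vert Q)$.*

**Theorem A.4** ([25]). *For every $\eta>0$, it is NP-hard to approximate the chromatic number of a graph on $N$ vertices within a factor $N^{1-\eta}$.*

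## Appendix B. Proofs of results

### B.1 Proofs of Section 3

*Proof of Lemma 3.1.* (1) By Lemma A.1, the inequality holds for $\Sigma+\eta I$ and $\Sigma'+\eta I$ when $\eta>0$. We let $\eta\downarrow0$.

Observing $Y_{\Sigma+\eta I}$ is equivalent to observing $Y_\Sigma$ and $Y_{\eta I}$ with independent noises. Hence
$$
0\le\mathcal I(\Sigma+\eta I)-\mathcal I(\Sigma)\le\mathcal I(\eta I)\le\tfrac\eta2\mathbb E\|S\|^2 .
$$
Moreover,
$$
\mathbb E[S\mid Y_\Sigma]=\frac{\mathbb E'\bigl[S'\exp(-\frac12\|\Sigma^{1/2}(S-S')+\zeta\|^2)\bigr]}{\mathbb E'\bigl[\exp(-\frac12\|\Sigma^{1/2}(S-S')+\zeta\|^2)\bigr]} .
$$
This is continuous in $\Sigma$ for fixed $(S,\zeta)$, by dominated convergence. It is also bounded in $L^4$ uniformly in $\Sigma$. It is therefore continuous in $L^2$, so $M$ is continuous and the inequality passes to the limit. Concavity follows from the inequality, and so does monotonicity, because $M\succeq0$.

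(2) The estimator $u^{-1/2}P_UY_{uP_U}$ of $P_US$ has mean square error at most $r/u$. Thus $\langle P_U,M(uP_U)\rangle\le r/u$. By (1), the concave function $u\mapsto\mathcal I(uP_U)$ has derivative at most $r/(2u)$ wherever it is differentiable. Integrate over $[t,1]$.

(3) This is the argument of [13]. Let $p(\cdot\mid s)$ be the density of $\mathcal N(Ps,I)$. Put
$$
p(y):=\mathbb E\,p(y\mid S),\qquad q(y):=\mathbb E\sqrt{p(y\mid S)},\qquad \Lambda:=\frac{p(Y_P\mid S')}{p(Y_P\mid S)} .
$$
Then $\mathcal I(P)=-\mathbb E\log\mathbb E'\Lambda$, and
$$
\mathbb E\,\frac{\mathbb E'\Lambda}{\mathbb E'\sqrt\Lambda}=\mathbb E\int p(y\mid S)\,\frac{p(y)}{\sqrt{p(y\mid S)}\,q(y)}\,\mathrm dy=\int p(y)\,\mathrm dy=1 .
$$
Jensen's inequality gives $\mathcal I(P)\ge-\mathbb E\log\mathbb E'\sqrt\Lambda$. Apply it once more to the integral over $\zeta$, and use $\mathbb E_\zeta\sqrt\Lambda=\exp(-\frac18\|P(S-S')\|^2)$. ∎

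### B.2 Proofs of Section 4

*Proof of Proposition 4.2.* For each value $t$ of $\tau$ with $p_t:=\mathbb P(\tau=t)>0$, let $\mathcal I_t$ and $M_t$ be the functions $\mathcal I$ and $M$ for the law of $S$ given $\tau=t$. The chain rule gives
$$
F_\tau(\Sigma)=\mathsf H(\tau)+\sum_tp_t\Bigl(\mathcal I_t(t\Sigma)+\frac r2\log\frac1t\Bigr).\tag{B.1}
$$
The sum is finite, since $\sum_tp_t\,\mathcal I_t(t\Sigma)\le\frac12\|\Sigma\|\,\mathbb E\|S\|^2$.

Item 1 follows by applying Lemma 3.1(1) to each term, because
$$
\sum_tp_t\,t\,M_t(t\Sigma)=\tfrac12\mathbb E\bigl[\tau\,(S-\widetilde S)\otimes(S-\widetilde S)\bigr].
$$
An infimum of concave functions is concave, so $F$ is concave.

For item 2, apply Lemma 3.1(2) to each conditional law:
$$
\mathcal I(P_U)\le\mathsf I(S;\tau,Y_{P_U})=\mathsf H(\tau)+\sum_tp_t\,\mathcal I_t(P_U)\le F_\tau(P_U).
$$
Equality holds for $\tau\equiv1$. ∎

*Proof of Theorem 4.3.* We bound $F_{\tau_\Sigma}(\Sigma)$ from above and $\mathbb E\,\mathcal I(P_{V_\Sigma})$ from below, and then compare the two bounds for each value of $S$.

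**Step 0: constants and notation.** Let $k_0:=\dim V_0$ and $\theta:=2^{-k/2}$. Since $\operatorname{tr}\Sigma\le r$, we have $k_0\le88r$. Hence
$$
\dim V_\Sigma\le k_0+k\le2438r+38\log(18/\varepsilon)+1\le d .
$$
From (4.1), $\frac k2\log2\ge814r+13a$. Together with $k_0\le88r$, this gives
$$
K\ge k_0+\log2+a+r,\qquad 2^{3k_0+1}\theta e^{7K}\le e^{-6a}.\tag{B.2}
$$
In particular, $\rho:=\theta e^K\le\frac12$.

By Jensen's inequality, $0\le b_t(s)\le\frac t2\mathbb E'\|s-S'\|^2$. So $J(s)$ exists, and
$$
KJ(s)\le\beta_0(s)\le\tfrac14\mathbb E'\|s-S'\|^2 .
$$
Thus $\mathbb EJ(S)<\infty$, and $\tau:=\tau_\Sigma$ is an attenuation by Lemma A.3(2).

From now on, $J$, $b_t$ and $\beta_j$ are evaluated at $S$. Put
$$
\Delta:=S-S',\qquad d_0:=\|P_0\Delta\|,\qquad d_1:=\|\Delta\|_{\Sigma_1},\qquad \zeta_0:=P_0\zeta,
$$
so that $\|\Delta\|_{\overline\Sigma}^2=d_0^2+d_1^2$. The likelihood ratio of $S'$ to $S$ for the observation $P_0Y$ is
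$$
L:=\exp\bigl(-\tfrac12d_0^2-\langle\zeta_0,\Delta\rangle\bigr).
$$
Young's inequality gives
$$
\exp\bigl(-\tfrac12\|\zeta_0\|^2-d_0^2\bigr)\le L\le\exp\bigl(\|\zeta_0\|^2-\tfrac14d_0^2\bigr).\tag{B.3}
$$
Define two functions of $(S,\zeta_0)$:
$$
D:=\mathbb E'\bigl[L\,e^{-d_1^2/2}\bigr],\qquad \overline D:=D+e^{\|\zeta_0\|^2}\sum_{i\ge1}\theta^ie^{-\beta_i}.
$$
By (B.3) and the definition of $\beta_i$,
$$
D\ge e^{-\|\zeta_0\|^2/2-b_2},\qquad \mathbb E'\bigl[L\,e^{-2^{-i}d_1^2/2}\bigr]\le e^{\|\zeta_0\|^2-\beta_i}\quad(i\ge0).\tag{B.4}
$$
These bounds show that $\log D$ and $\log\overline D$ are integrable.

**Step 1: upper bound for the relaxation.** By monotonicity, $F_\tau(\Sigma)\le F_\tau(\overline\Sigma)$. In (B.1), we bound $\mathcal I_t(t\overline\Sigma)$ by Lemma A.3(3), taking for $Q$ the unconditional law of $Y_{t\overline\Sigma}$. This yields
$$
\sum_tp_t\,\mathcal I_t(t\overline\Sigma)\le-\mathbb E\log\mathbb E'\exp\Bigl(-\tfrac\tau2\|\Delta\|^2_{\overline\Sigma}-\sqrt\tau\,\bigl\langle\zeta,\overline\Sigma^{1/2}\Delta\bigr\rangle\Bigr),
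$$
where $\tau=\tau(S)$.

The expression $\log\mathbb E'\exp(\cdots)$ is convex in $\zeta$, and $\zeta$ is centred and independent of $S$. On $\{J\ge1\}$, Jensen's inequality in $\zeta$ bounds the integrand by $b_\tau=\beta_J$. On $\{J=0\}$ we have $\tau=1$ and
$$
\langle\zeta,\overline\Sigma^{1/2}\Delta\rangle=\langle\zeta_0,\Delta\rangle+\langle\zeta-\zeta_0,\Sigma_1^{1/2}\Delta\rangle .
$$
There, Jensen's inequality in $\zeta-\zeta_0$ alone bounds the integrand by $-\log D$.

The remaining terms of (B.1) satisfy $\frac r2\log(1/\tau)\le rJ$ and, by Lemma A.3(2), $\mathsf H(\tau)\le a\,\mathbb EJ+2e^{-a}$. Therefore
$$
F_\tau(\Sigma)\le\mathbb E\bigl[-1_{\{J=0\}}\log D\bigr]+\mathbb E\bigl[1_{\{J\ge1\}}\bigl(\beta_J+(a+r)J\bigr)\bigr]+2e^{-a}.\tag{B.5}
$$

**Step 2: lower bound for the subspace.** Fix $W$, and let $P_1$ be the projector onto $\operatorname{ran}W^*\subset V_0^\perp$. Then
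$$
\mathcal I(P_{V_\Sigma})=\mathsf I(S;P_0Y)+\mathsf I(S;P_1Y\mid P_0Y).
$$
The first term equals $-\mathbb E\log\mathbb E'L$. Given $P_0Y$, the signal has density $L/\mathbb E'L$ with respect to $\nu$, and $P_1\zeta$ is independent of $(S,P_0Y)$. We apply Lemma 3.1(3) to this conditional law and add the two terms:
$$
\mathcal I(P_{V_\Sigma})\ge-\mathbb E\log\mathbb E'\bigl[L\,e^{-\|P_1\Delta\|^2/8}\bigr].\tag{B.6}
$$

Next we average over $W$. Let $\Omega$ be the event $\|W\|^2\le4k\delta$ for the unconditioned Gaussian matrix. We have $\|\Sigma_1\|\le\delta$ and $\operatorname{tr}\Sigma_1\le r\le k\delta/4$. Lemma A.2 with $u=\sqrt k/2$ gives $\mathbb P(\Omega^c)\le e^{-k/8}$, and hence $-\log\mathbb P(\Omega)\le e^{-a}$.

On $\Omega$ we have $W^*W\preceq4k\delta P_1$. For fixed $\Delta$, the unconditioned variable $\|W\Delta\|^2$ has the law of $d_1^2\chi_k^2$. With $\eta:=\chi_k^2/(16k\delta)$, it follows that
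$$
\mathbb E_W\bigl[e^{-\|P_1\Delta\|^2/8}\bigm|\Omega\bigr]\le\mathbb P(\Omega)^{-1}\,\mathbb E\,e^{-\eta d_1^2/2}.
$$
Since $32e\delta<1$, Lemma A.3(1) gives
$$
\mathbb P(\eta<2^{1-i})\le(32e\delta\,2^{-i})^{k/2}\le\theta^i\qquad(i\ge1).
$$
Splitting according to the events $\{\eta\ge1\}$ and $\{2^{-i}\le\eta<2^{1-i}\}$, we obtain
$$
\mathbb E\,e^{-\eta d_1^2/2}\le e^{-d_1^2/2}+\sum_{i\ge1}\theta^ie^{-2^{-i}d_1^2/2}.
$$
Now average (B.6) over $W$ given $\Omega$, move this average inside the logarithm by Jensen's inequality, and use (B.4). The result is
$$
\mathbb E\,\mathcal I(P_{V_\Sigma})\ge-\mathbb E\log\overline D-e^{-a}.\tag{B.7}
$$

**Step 3: comparison on $\{J\ge1\}$.** The definition of $J$ gives, for every value of $J$,
$$
\theta^ie^{-\beta_i}\le\rho^ie^{-\beta_J-KJ}\qquad(i\ge0).\tag{B.8}
$$
By (B.4) with $i=0$, (B.8) and $\rho\le\frac12$,
$$
\overline D\le e^{\|\zeta_0\|^2}\sum_{i\ge0}\theta^ie^{-\beta_i}\le2\,e^{\|\zeta_0\|^2-\beta_J-KJ}.
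$$
Since $\mathbb E\|\zeta_0\|^2=k_0$, the first inequality in (B.2) shows that on $\{J\ge1\}$,
$$
\mathbb E[-\log\overline D\mid S]\ge\beta_J+KJ-k_0-\log2\ge\beta_J+(a+r)J.\tag{B.9}
$$

**Step 4: comparison on $\{J=0\}$.** Here $\beta_0-\beta_1\le K$. The function $t\mapsto b_t$ is concave by Hölder's inequality, so
$$
b_2-b_{1/2}\le6\,(b_{1/2}-b_{1/4})=6(\beta_0-\beta_1)\le6K .
$$
Thus (B.4) gives $D\ge e^{-\|\zeta_0\|^2/2-\beta_0-6K}$, while (B.8) gives $\overline D-D\le2\rho\,e^{\|\zeta_0\|^2-\beta_0}$. Consequently,
$$
\overline D/D\le1+2\theta e^{7K}e^{3\|\zeta_0\|^2/2}.
$$
We use $\log(1+x)\le6x^{1/6}$, the identity $\mathbb E\,e^{\|\zeta_0\|^2/4}=2^{k_0/2}$ and the second inequality in (B.2). On $\{J=0\}$ they yield
$$
\mathbb E\bigl[\log\overline D-\log D\bigm|S\bigr]\le6\bigl(2^{3k_0+1}\theta e^{7K}\bigr)^{1/6}\le6e^{-a}.\tag{B.10}
$$

Finally, insert (B.9) and (B.10) into (B.7) and compare with (B.5). This gives
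$$
\mathbb E\,\mathcal I(P_{V_\Sigma})\ge F_\tau(\Sigma)-9e^{-a}=F_\tau(\Sigma)-\varepsilon/2 .\qquad∎
$$

*Proof of Corollary 4.4.* The first inequality follows from Proposition 4.2(2). For the second, Theorem 4.3 gives, for every $\Sigma\in\mathscr F_r$,
$$
F(\Sigma)\le F_{\tau_\Sigma}(\Sigma)\le\mathbb E\,\mathcal I(P_{V_\Sigma})+\varepsilon/2\le\mathcal I^{\rm opt}_{\lfloor d\rfloor}+\varepsilon/2 .\qquad∎
$$

### B.3 Proofs of Section 5

*Proof of Theorem 5.1.* The dimension bound is part of Theorem 4.3. Fix a subspace $U$ with $\dim U\le r$. Write $\tau_\ell:=\tau_{\Sigma^{(\ell)}}$, and let
$$
Z_\ell:=\tfrac14\tau_\ell(S)\,(S-\widetilde S)\otimes(S-\widetilde S)
$$
be the matrix drawn in iteration $\ell$. Given the past, both $S$ and $\widetilde S$ have law $\nu$. By the triangle inequality in $L^4$,
$$
\mathbb E\|Z_\ell\|_{\rm HS}^2\le\tfrac1{16}\mathbb E\|S-\widetilde S\|^4\le m_4 .
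$$

Since $P_U\in\mathscr F_r$ and $\Pi$ is nonexpansive,
$$
\|\Sigma^{(\ell+1)}-P_U\|_{\rm HS}^2\le\|\Sigma^{(\ell)}-P_U\|_{\rm HS}^2-2\gamma\langle Z_\ell,P_U-\Sigma^{(\ell)}\rangle+\gamma^2\|Z_\ell\|_{\rm HS}^2 .
$$
We sum over $\ell$ and use $\|P_U\|_{\rm HS}^2\le r$:
$$
\frac1T\sum_{\ell=1}^T\mathbb E\langle Z_\ell,P_U-\Sigma^{(\ell)}\rangle\le\frac r{2\gamma T}+\frac{\gamma m_4}2=\sqrt{\frac{rm_4}T}\le\frac\varepsilon2 .\tag{B.11}
$$

Condition on $\Sigma^{(\ell)}$, which fixes the function $\tau_\ell$. Both parts of Proposition 4.2 then give
$$
\mathcal I(P_U)\le F_{\tau_\ell}(P_U)\le F_{\tau_\ell}(\Sigma^{(\ell)})+\mathbb E\bigl[\langle Z_\ell,P_U-\Sigma^{(\ell)}\rangle\bigm|\Sigma^{(\ell)}\bigr].
$$
Take expectations, average over $\ell$, and apply (B.11) and Theorem 4.3. We find that $\mathcal I(P_U)\le\mathbb E\,\mathcal I(P_V)+\varepsilon$. The claim follows on taking the supremum over $U$ and using (2.3). ∎

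*Proof of Proposition 5.2.* If $J(s)=j\ge1$, then minimality gives
$$
1<K<\beta_{j-1}(s)\le2^{1-j}R^2 .
$$
Hence $J\le j_R$. Each $e^{-\beta_j(s)}$ is an evidence, so $J(s)$ can be found with $j_R+1$ evidence evaluations.

Step 2 of the algorithm is carried out by rejection. Suppose that $\tau(S)=t$. We draw from the posterior for the design $t\Sigma$ and the simulated data, and accept the first draw $\widetilde S$ with $\tau(\widetilde S)=t$. The acceptance probability is $q_t(Y_{t\Sigma})$, where $q_t(y):=\mathbb P(\tau(S)=t\mid Y_{t\Sigma}=y)$. The expected number of draws is therefore
$$
\sum_t\mathbb E\bigl[1_{\{\tau(S)=t\}}/q_t(Y_{t\Sigma})\bigr]\le j_R+1,
$$
because each of the at most $j_R+1$ terms is at most one. The function $J$ is evaluated once at $S$ and once for each draw, which gives the bound on evidence evaluations.

For a finitely supported $\nu$, both operations reduce to finite sums, and we may take $m_4=16R^4$. ∎

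*Proof of Corollary 5.3.* The first statement follows from (2.1), since
$$
\|y-P_VG(x)\|^2=\|P_V(y-G(x))\|^2+\|(I-P_V)y\|^2 .
$$
If $\widetilde G$ takes values in $U$, the same identity shows that $\widetilde\mu(y)$ depends only on $P_Uy$. By (2.2), its loss is at least $\mathcal E_r^{\rm opt}$, and Theorem 5.1 applies.

Now let $G$ be linear. The map $\Pi$ does not enlarge the range of a matrix in $\mathbb S_+$. Hence every $\Sigma^{(\ell)}$ has range in $\operatorname{ran}G$, and so $V\subset\operatorname{ran}G$. Since $GG^\dagger$ is the orthogonal projector onto $\operatorname{ran}G$, we get $GP=P_VG$ and $P^2=P$. Also $\operatorname{rank}P=\dim V$, because $G^\dagger$ is injective on $\operatorname{ran}G$. ∎

### B.4 Proofs of Section 6

*Proof of Theorem 6.1.* Let a $q$-colourable graph on $N$ vertices be given, with $2\le q\le N$. Set
$$
\varepsilon:=\frac1{48N^2},\qquad \kappa:=\kappa(\varepsilon),\qquad t:=\Bigl\lceil\sqrt{8\log\bigl(96(C+1)N^4\bigr)}\,\Bigr\rceil .
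$$
We show how to colour at least half of the vertices of any induced subgraph with $(13qt\sqrt\kappa)^\kappa$ colours. Let the subgraph have vertices $1,\dots,N'$ and edges $\{u_\ell,v_\ell\}$, $\ell=1,\dots,m$. We may assume that $m\ge1$.

*The inverse problem.* Put $\lambda:=qt\lceil\sqrt{N'}\rceil$. In $\mathbb R^{N'+1}$, with standard basis $e_0,\dots,e_{N'}$, let
$$
S:=\lambda\bigl(3\ell\,e_0+\sigma(e_{u_\ell}-e_{v_\ell})\bigr),
$$
where $(\ell,\sigma)$ is uniform on $\{1,\dots,m\}\times\{-1,1\}$.

*One direction suffices.* Let $c\in\{1,\dots,q\}^{N'}$ be a proper colouring, regarded as a vector orthogonal to $e_0$. Let $U$ be the span of the unit vector $w:=(e_0+c/\|c\|)/\sqrt2$. For every edge,
$$
\frac1{q\sqrt{N'}}\le\frac{|c_{u_\ell}-c_{v_\ell}|}{\|c\|}\le1 .
$$
Hence the $2m$ values of $\langle w,S\rangle$ are at least $t$ apart. Lemma 3.1(3) gives
$$
\mathsf H(S\mid P_UY)\le\log\bigl(1+2me^{-t^2/8}\bigr)\le\frac\varepsilon{C+1}.
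$$
Both $\mathcal E_1^{\rm opt}$ and $\mathsf H(S\mid Y)$ are at most $\mathsf H(S\mid P_UY)$. Since $\mathsf H(S\mid P_VY)=\mathcal E(V)+\mathsf H(S\mid Y)$, the output $V$ of the assumed algorithm satisfies $\mathbb E\,\mathsf H(S\mid P_VY)\le2\varepsilon$. By Markov's inequality, $\mathsf H(S\mid P_VY)<1/(6N^2)$ with probability at least $3/4$.

*A good subspace separates all edges.* Suppose that some edge has $\lambda\|P_V(e_{u_\ell}-e_{v_\ell})\|\le1$. Given this value of $\ell$, the information that $P_VY$ carries about $\sigma$ is at most $\frac12$. Therefore
$$
\mathsf H(S\mid P_VY)\ge\mathsf H(\sigma\mid P_VY,\ell)\ge\frac{\log2-\frac12}m>\frac1{6N^2}.
$$
So, with probability at least $3/4$, the points $P_Ve_u$ and $P_Ve_v$ are more than $1/\lambda$ apart for every edge $\{u,v\}$. This property can be checked, and the algorithm can be repeated until it holds.

*The colouring.* Since $\sum_u\|P_Ve_u\|^2\le\kappa$, at least half of the points $P_Ve_u$ lie in the ball of radius $\sqrt{2\kappa/N'}$. Among these, choose greedily a maximal set of centres with mutual distances greater than $1/(2\lambda)$. Comparing volumes in $V$ bounds the number of centres by
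$$
\bigl(1+4\lambda\sqrt{2\kappa/N'}\bigr)^\kappa\le(13qt\sqrt\kappa)^\kappa .
$$
Colour each of these vertices by a centre within distance $1/(2\lambda)$ of its point. Each colour class has diameter at most $1/\lambda$, so it contains no edge.

Repeating the construction on the remaining vertices colours the whole graph with at most
$$
(1+\log_2N)\,(13qt\sqrt\kappa)^\kappa
$$
colours, where $t=O(\sqrt{\log N})$. For $q=3$, this proves item 2.

For item 1, we may take $\kappa$ constant. Run the procedure for every $q\le N$, with a polynomial bound on the number of repetitions, and keep the best proper colouring found. With high probability, a graph of chromatic number $\chi$ receives at most $\min\{N,\chi^\kappa(\log N)^{O(1)}\}$ colours. The approximation ratio is thus at most $N^{1-1/\kappa}(\log N)^{O(1)}$. By Theorem A.4, $\mathrm{NP}\subset\mathrm{BPP}$. ∎
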